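\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[The Hall--Ruzsa theorem for divided differences]
{A short proof of the Hall--Ruzsa theorem for higher divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Desky showed that a rational sequence with integer-valued $m$th divided
difference is polynomial if it is $O(\theta^n)$ for some positive
$\theta<e^{1+\frac12+\cdots+\frac1m}-1$. We give a short proof, based on the
fact that among $k+1$ points of $[0,n]$ some two are at most $n/k$ apart.
\end{abstract}

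\maketitle

\section{Introduction}

A theorem of Hall \cite{hall} and Ruzsa \cite{ruzsa} from 1971 says that a
slowly growing sequence of integers which respects all congruences must be a
polynomial.

\begin{theorem*}[Hall--Ruzsa]
A function $s\colon\NN\to\ZZ$ is given by a polynomial provided that
\begin{enumerate}
\item[\textup{(i)}] $a-b$ divides $s(a)-s(b)$ whenever $a\neq b$, and
\item[\textup{(ii)}] $s(n)\ll\theta^n$ with $0<\theta<e-1$.
\end{enumerate}
\end{theorem*}

Condition (i) is the integrality of the first divided difference.
O'Desky \cite[Theorem~1]{odesky} extended the result to divided differences of
every order. The purpose of this note is to give a simpler proof of that
extension. Put $H_m=1+\frac12+\cdots+\frac1m$.

\begin{theorem}[O'Desky]\label{thm:main}
A function $s\colon\NN\to\QQ$ is given by a polynomial provided that
\begin{enumerate}
\item[\textup{(i)}] its $m$th divided difference $\delta_m s$ takes integer
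values, and
\item[\textup{(ii)}] $s(n)\ll\theta^n$ with $0<\theta<e^{H_m}-1$.
\end{enumerate}
\end{theorem}

Here $\delta_m s$ is the function $X\mapsto s[X]$ on the $(m+1)$-element
subsets of $\NN$, where for any finite nonempty $X\subset\NN$ we set
\begin{equation}\label{eq:divdiff}
s[X]:=\sum_{x\in X}\frac{s(x)}{\prod_{y\in X\setminus\{x\}}(x-y)}.
\end{equation}

\subsection{Outline of the paper}

Let $L(x)$ be the least common multiple of the positive integers $\le x$, and
define
\begin{equation}\label{eq:defs}
c(n):=\sum_{k=0}^n(-1)^{n-k}\binom nk s(k),
\qquad
D_m(n):=\prod_{k=1}^m L(n/k).
\end{equation}
After recalling some classical facts in \S\ref{sec:background}, we show in
\S\ref{sec:denominators} that $D_m(n)$ divides $c(n)$ for $n\ge m$ if
$\delta_m s$ is integer-valued. The idea is to apply the recursion for divided
differences to the two \emph{closest} points. Passing from order $k-1$ to order
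$k$ inside $\{0,\dots,n\}$ then costs only a denominator $L(n/k)$.

In \S\ref{sec:proof} we deduce Theorem~\ref{thm:main} in a few lines, since the
prime number theorem gives $D_m(n)=e^{H_mn+o(n)}$ one factor at a time. The proof
of Theorem~\ref{thm:main} is complete at that point. We then prove the version
over number fields \cite[Theorem~5]{odesky} in the same way.
The final section (\S\ref{sec:interpretation}) is not needed for these proofs.
It identifies $D_m(n)$ with the divisor found in \cite{odesky}.

The strategy of comparing the size of $c(n)$ with a large divisor of it goes
back to Hall and Ruzsa, and is also that of \cite{odesky}. For $m=1$ the
divisibility $L(n)\mid c(n)$ is in \cite{debruijn} and \cite{hall}; see
\cite{delaygue-rivoal} for a variant with prime moduli. For general $m$ the
divisibility is equivalent to one inequality in \cite[Theorem~3]{odesky}.
Closely related are Aichinger's description of the functions that agree with a
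polynomial in $\ZZ[x]$ on every set of a given size \cite{aichinger}, and
Bhargava's bases for polynomials with integer-valued divided differences
\cite{bhargava}. Products like $D_m(n)$ also occur as denominators in
\cite{cdt}.

What we contribute is the closest-pair induction, which delivers the divisor
already factored as in \eqref{eq:defs}. It replaces both main parts of the proof
in \cite{odesky}. The first of these is a $p$-adic analysis, resting on a Mahler
theorem for bounded functions of several variables and on Schikhof's formula for
the Mahler coefficients of $\delta_m s$ \cite[Theorem~54.1]{schikhof}. The second
is the estimation of a sum over primes $p$, sorted by the leading digit of $n$ in
base $p$, using the prime number theorem with an error term. The only
non-elementary result in our proof of Theorem~\ref{thm:main} is the prime number
theorem without error term, as in the case $m=1$.

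\subsection*{Notation}
Throughout, $\NN=\{0,1,2,\dots\}$, the integer $m\ge0$ is fixed, and $p$ is a
prime. Empty sums are $0$ and empty products are $1$. The notation
$a_n\ll b_n$ means that $|a_n|\le Cb_n$ with $C$ independent of $n$.

\section{Background from difference calculus and prime number theory}
\label{sec:background}

Let $K$ be a field of characteristic zero and let $s\colon\NN\to K$. The two
lemmas below are classical, and we include their proofs for completeness.

\begin{lemma}\label{lem:differences}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For any two distinct elements $a,b$ of a finite set
$X\subset\NN$,
\[
(b-a)\,s[X]=s[X\setminus\{a\}]-s[X\setminus\{b\}].
\]
\item[\textup{(b)}] $c(n)=n!\,s[\{0,\dots,n\}]$.
\item[\textup{(c)}] If $c(n)=0$ for all large $n$, then $s$ is given by a
polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting $a$ from $X$ multiplies the term of \eqref{eq:divdiff} indexed by $x$
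by $x-a$. Since $(x-a)-(x-b)=b-a$, this gives (a). For $X=\{0,\dots,n\}$ the
denominator of $s(k)$ in \eqref{eq:divdiff} is $(-1)^{n-k}k!\,(n-k)!$, which
gives (b). Part (c) follows from the binomial inversion formula
$s(n)=\sum_{k\ge0}c(k)\binom nk$.
\end{proof}

\begin{lemma}[Chebyshev]\label{lem:chebyshev}
$n!=\prod_{k=1}^n L(n/k)$.
\end{lemma}

\begin{proof}
The exponent of $p$ in $L(n/k)$ is the number of $i\ge1$ with $kp^i\le n$. Its
exponent in the product is therefore the number of pairs $(k,i)$ of positive
integers with $kp^i\le n$. This number is $\sum_{i\ge1}\lfloor n/p^i\rfloor$,
which is the exponent of $p$ in $n!$.
\end{proof}

The function $\log L(x)$ is Chebyshev's $\psi(x)$, so the prime number theorem
takes the following form \cite[Chapter~XXII]{hardy-wright}.

\begin{theorem*}[Prime number theorem]
$\log L(x)=x+o(x)$ as $x\to\infty$.
\end{theorem*}

\section{The denominators of divided differences}\label{sec:denominators}

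Let $A$ be an additive subgroup of $K$. For Theorem~\ref{thm:main} only the case
$A=\ZZ$, $K=\QQ$ is needed.

\begin{theorem}\label{thm:divisibility}
If $\delta_m s$ takes values in $A$, then $c(n)/D_m(n)\in A$ for all $n\ge m$.
\end{theorem}

\begin{proof}
Fix $n\ge m$. We show by induction on $k=m,\dots,n$ that
\begin{equation}\label{eq:claim}
s[X]\prod_{j=m+1}^{k}L(n/j)\in A
\qquad\text{for all $X\subset\{0,\dots,n\}$ with $|X|=k+1$.}
\end{equation}
For $k=m$ this is the hypothesis. Let $k>m$. The $k$ gaps between consecutive
elements of $X$ add up to at most $n$, so there are $a<b$ in $X$ with
$b-a\le n/k$. Hence $b-a$ divides $L(n/k)$. By Lemma~\ref{lem:differences}(a),
\[
L(n/k)\,s[X]=\frac{L(n/k)}{b-a}
\bigl(s[X\setminus\{a\}]-s[X\setminus\{b\}]\bigr).
\]
Multiplying by $\prod_{j=m+1}^{k-1}L(n/j)$ and applying the inductive hypothesis
to the two terms on the right proves \eqref{eq:claim}.

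Now take $k=n$ and $X=\{0,\dots,n\}$. By Lemma~\ref{lem:chebyshev} the product in
\eqref{eq:claim} is $n!/D_m(n)$, and by Lemma~\ref{lem:differences}(b) we have
$s[X]=c(n)/n!$. Thus $c(n)/D_m(n)\in A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the prime number theorem,
\begin{equation}\label{eq:growth}
\log D_m(n)=\sum_{k=1}^m\log L(n/k)=H_mn+o(n).
\end{equation}
By (ii),
\[
c(n)\ll\sum_{k=0}^n\binom nk\theta^k=(1+\theta)^n.
\]
Since $1+\theta<e^{H_m}$, the ratio $c(n)/D_m(n)$ tends to $0$. By (i) and
Theorem~\ref{thm:divisibility} it is an integer for $n\ge m$. So $c(n)=0$ for all
large $n$, and $s$ is a polynomial by Lemma~\ref{lem:differences}(c).
\end{proof}

\subsection{Number fields}

The same argument gives the general form of O'Desky's theorem, which also covers
a result of Hilliker and Straus \cite{hilliker-straus}. Let $K$ be a number field
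of degree $d$. For a place $v$ of $K$, let $d_v$ be the local degree, and let
$|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\QQ$. The product
formula then reads $\prod_v|x|_v^{d_v}=1$ for $x\in K^\times$. For a finite place
$v$ above the prime $p_v$, fix an embedding $\sigma_v\colon K\to\CC_{p_v}$
inducing $v$.

\begin{theorem}[{O'Desky \cite[Theorem~5]{odesky}}]\label{thm:general}
Let $S$ and $T$ be disjoint finite sets of places of $K$, with all archimedean
places in $S$. Let $s\colon\NN\to K$ satisfy the following.
\begin{enumerate}
\item[\textup{(i)}] The values of $\delta_m s$ are integral at every
$v\notin S\cup T$.
\item[\textup{(ii)}] For $v\in S$ we have $|s(n)|_v\ll\theta_v^n$, where
$\theta_v>0$.
\item[\textup{(iii)}] For $v\in T$ we have $\sigma_v s(n)=f_v(n)$ for all
$n\in\NN$, where $f_v$ is a power series over $\CC_{p_v}$ converging on a disk
$|x|_{p_v}<R_v$ with $R_v>1$.
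\end{enumerate}
Put
\[
\rho_v:=
\begin{cases}
1+\theta_v&\text{if $v$ is archimedean},\\
\max\{1,\theta_v\}&\text{if $v\in S$ is finite},\\
p_v^{-1/(p_v-1)}R_v^{-1}&\text{if $v\in T$}.
\end{cases}
\]
If $\prod_{v\in S\cup T}\rho_v^{d_v}<e^{dH_m}$, then $s$ is given by a polynomial.
\end{theorem}

\begin{proof}
We first check that
\begin{equation}\label{eq:local}
\limsup_{n\to\infty}|c(n)|_v^{1/n}\le\rho_v\qquad(v\in S\cup T).
\end{equation}
For $v\in S$, apply the triangle inequality or the ultrametric inequality to the
definition of $c(n)$. For $v\in T$, write $p=p_v$ and $f_v=\sum_j a_jx^j$, and let
$1<r<R_v$, so that $|a_j|_p\ll r^{-j}$. The sum
$\sum_{k=0}^n(-1)^{n-k}\binom nk k^j$ is $n!$ times a Stirling number of the
second kind, which is an integer and vanishes for $j<n$. Hence
\[
|c(n)|_v\le|n!|_p\,\sup_{j\ge n}|a_j|_p\ll|n!|_p\,r^{-n}.
\]
Since $|n!|_p^{1/n}\to p^{-1/(p-1)}$, letting $r\to R_v$ gives \eqref{eq:local}.

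For $n>m$ put $u(n):=c(n)/D_m(n)$. At a finite place we have
$|D_m(n)|_v\ge n^{-m}$, because every prime power dividing $L(n/k)$ is at most
$n$. At the archimedean places, whose local degrees add up to $d$, we use
\eqref{eq:growth}. Together with \eqref{eq:local} this gives
\[
\limsup_{n\to\infty}\prod_{v\in S\cup T}|u(n)|_v^{d_v/n}
\le e^{-dH_m}\prod_{v\in S\cup T}\rho_v^{d_v}<1.
\]
Theorem~\ref{thm:divisibility}, with $A$ the ring of $(S\cup T)$-integers, shows
that $|u(n)|_v\le1$ at all other places. By the product formula $u(n)=0$ for all
large $n$, and Lemma~\ref{lem:differences}(c) applies.
\end{proof}

\section{An interpretation of the divisor}\label{sec:interpretation}

For $n\ge m$, the divisor of $c(n)$ obtained in \cite{odesky} is
$\prod_p p^{\tau_{p,m}(n)}$, where $\tau_{p,m}(n)$ is the highest exponent to
which $p$ divides a product of $m$ distinct elements of $\{1,\dots,n\}$. The
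induction of \S\ref{sec:denominators} recovers this divisor exactly.

\begin{proposition}
For $n\ge m$ and every prime $p$,
\[
\tau_{p,m}(n)=\sum_{i\ge1}\min\{m,\lfloor n/p^i\rfloor\}.
\]
Consequently $\prod_p p^{\tau_{p,m}(n)}=D_m(n)$.
\end{proposition}

\begin{proof}
Among $m$ distinct elements of $\{1,\dots,n\}$, at most
$\min\{m,\lfloor n/p^i\rfloor\}$ are divisible by $p^i$. Equality holds for all
$i$ at once if we take $m$ elements of largest $p$-adic valuation. Summing over
$i$ proves the formula. Its right side counts the pairs $(k,i)$ of positive
integers with $k\le m$ and $kp^i\le n$. As in Lemma~\ref{lem:chebyshev}, this is
the exponent of $p$ in $D_m(n)$.
\end{proof}

In particular, the sum $\sum_p\tau_{p,m}(n)\log p$ estimated in
\cite[Theorem~4]{odesky} equals $\psi(n)+\psi(n/2)+\cdots+\psi(n/m)$.

\end{document}
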